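# Convex polyhedra of polynomial resolution: spring embeddings from Schnyder woods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every 3-connected planar graph with $n$ vertices is the graph of a convex polyhedron in the unit ball in which each vertex has distance at least $n^{-C}$ from the plane of each face not containing it. Here $C$ is an absolute constant, and the degrees of vertices and faces are unrestricted. This settles the metric part of the quantitative Steinitz problem.

The shape of one face can be prescribed at polynomial cost, which gives a quantitative form of a theorem of Barnette and Grünbaum.

The polyhedra are reciprocal to spring embeddings. We show that polynomially bounded spring constants always suffice to prevent the exponential crowding in Tutte's drawing method.

## 1. Introduction

By Steinitz's theorem, the graphs of convex polyhedra are exactly the 3-connected planar graphs. The theorem has proofs by local reductions, by equilibrium stresses and by circle packings. Each of them can produce polyhedra with details that are exponentially small in the number $n$ of vertices.

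The quantitative Steinitz problem asks whether integer coordinates of polynomial size always suffice [26, Problem 4.16]. It contains two difficulties. The arithmetic one is to make the faces exactly planar with small integers. The metric one is to keep the polyhedron away from degeneration, and it is already present for real coordinates. Call the *resolution* of a polyhedron the least distance between a vertex and the plane of a face not containing it, divided by the diameter. A polyhedron with vertices in $\{0,\dots,N\}^3$ has resolution at least $1/(6N^3)$. The metric question is whether every combinatorial type has a realization of resolution $n^{-O(1)}$.

The best published bounds for all types come from Tutte's spring embedding [25] and Maxwell's lifting [18]. Following Richter-Gebert [22], Ribó Mor, Rote and Schulz [21] bounded the coordinates in terms of the number of spanning trees. With [3] this gives $N=O(2^{7.21n})$, and hence resolution $2^{-O(n)}$. For equal spring constants the exponential crowding really occurs [9, 11].

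Unequal spring constants were used by Chrobak, Goodrich and Tamassia [7] and by Schulz [24] to spread out one coordinate. This separates the vertices from each other, but it does not separate them from edges or faces. Chiu, Eppstein and Goodrich [6] studied further choices of spring constants experimentally.

Stronger results are known for special types. Demaine and Schulz [8] obtained polynomial integer coordinates for stacked polyhedra, and Igamberdiev and Schulz [15] did so for their duals. Pak and Wilson [19] gave bounds for triangulations that depend on a shedding diameter.

We answer the metric question affirmatively for all combinatorial types, in two steps.

First, every 3-connected plane graph has spring constants in $[1,n^C]$ for which any three vertices of a face span a triangle of at least inverse polynomial area. The same constants work for every convex position of the outer face (Theorem 5.4 and Corollary 5.6).

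Second, every convex polyhedron has a combinatorially equivalent realization of resolution at least $n^{-C}$. As in the theorem of Barnette and Grünbaum [2], one face may be prescribed (Theorem 6.2 and Corollary 6.3). We do not settle the arithmetic part of the problem, and we make no attempt to optimize $C$.

The proof cuts the graph along the paths of a Schnyder wood [12, 23], in logarithmically many rounds. It then estimates areas as probabilities for a random spanning forest. Several ingredients have precedents. Sperner's lemma is used to find separating tripods in [10, 20], and Schnyder paths serve as separators in [4]. Drawings with prescribed straight angles are studied in [1]. The link between convex combinations and Menger's theorem comes from [16]. Spring constants that decay geometrically with a depth are among the heuristics of [6], and a hierarchy of logarithmic depth is central to [8].

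Section 3 expresses areas in a spring embedding through spanning forests.

Section 4 constructs the hierarchy of cuts.

Section 5 derives spring constants from it and proves the planar estimates.

Section 6 passes to the reciprocal polyhedron.

## 2. Notations

Graphs are simple, and $n\ge4$. The letter $C$ denotes absolute constants, which may change from one statement to the next.

**Definition 2.1.** In a 2-connected plane graph, the vertices and edges of the outer cycle are *outer*, and all others are *interior*. A *cell* is a closed disk bounded by a cycle of the graph. Bounded faces are regarded as cells. A *positive triple* of a cycle, or of a face, consists of three of its vertices in counterclockwise order.

For points of the plane we write
$$[x,y,z]=\det(y-x,\,z-x),$$
which is twice the signed area. If $p$ assigns points to vertices, then $[u,v,w]_p=[p_u,p_v,p_w]$.

**Remark 2.2.** Among the triangles spanned by corners of a strictly convex polygon, the least area is attained by three consecutive corners. Indeed, with two corners fixed, the area is unimodal as the third moves along an arc between them. So we may move one corner next to another without increasing the area, and then do the same with the remaining corner.

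## 3. Spring embeddings and spanning forests

This section collects the classical facts that we need.

**Definition 3.1.** Let $M$ be a 2-connected plane graph with positive weights $\omega$ on its interior edges. A map $p$ from its vertices to $\mathbb R^2$ is a *spring embedding* if
$$\sum_j\omega_{ij}(p_j-p_i)=0\tag{1}$$
at every interior vertex $i$. It is uniquely determined by its values at the outer vertices. The numbers $r_e=1/\omega_e$ are the *resistances*, and $r(S)=\sum_{e\in S}r_e$.

**Proposition 3.2** (Tutte [25]; see [22, Section 12.2]). *If $M$ is 3-connected and its outer cycle is placed as a strictly convex polygon, then the spring embedding is a plane straight-line drawing with strictly convex faces.*

**Example 3.3** ([11]). Start a path at the corner $a_3$ of a triangle, and join each further vertex of the path to $a_1$ and $a_2$. With unit weights, the distances $y_j$ from the line $a_1a_2$ satisfy $y_{j-1}+y_{j+1}=4y_j$. They decay exponentially.

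A *forest* of $M$ is an acyclic set of interior edges that connects every vertex to exactly one outer vertex, its *root*. Equivalently, it is a spanning tree after the outer edges are discarded and the outer vertices are identified. We choose a forest $F$ with probability proportional to $\prod_{e\in F}\omega_e$, or equivalently to $\prod_{e\notin F}r_e$.

**Lemma 3.4.** *Let $(u,v,w)$ be a positive triple of a bounded face. Let $\pi_{abc}$ be the probability that $u,v,w$ have three distinct roots, forming the set $\{a,b,c\}$. Then every spring embedding satisfies*
$$[u,v,w]_p=\sum\pi_{abc}\,[a,b,c]_p .$$
*The sum is over the three-element sets of outer vertices, each written as a positive triple.*

*Proof.* Let $h(x,a)$ be the solution of the scalar equations (1) that equals $1$ at the outer vertex $a$ and $0$ at the other outer vertices. Then $(1,p_x)=\sum_ah(x,a)(1,p_a)$.

The all minors matrix-tree theorem [5] (see also [14]) states that
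$$\det\big(h(x_i,a_j)\big)_{i,j=1}^3=\sum_{\tau\in S_3}\operatorname{sgn}(\tau)\,\Pr\big(x_i\text{ has root }a_{\tau(i)}\text{ for all }i\big).$$
Three disjoint paths from a face to the outer cycle preserve the cyclic order. For positive triples, only cyclic permutations therefore contribute, and the determinant equals $\pi_{abc}$. The Cauchy–Binet formula finishes the proof. ∎

For a connected network $A$, put
$$T(A)=\sum_F\ \prod_{e\in E(A)\setminus F}r_e,$$
where $F$ runs over its spanning trees. Write $\operatorname{Res}_A(x,y)$ for the effective resistance. By Thomson's principle, this is the least energy $\sum r_e\theta_e^2$ of a unit flow $\theta$ from $x$ to $y$ [17, Chapter 2]. An *ear* is a new path that meets $A$ only in its ends.

**Lemma 3.5.** *Adding an ear of total resistance $r$ with ends $x,y$ multiplies $T(A)$ by $r+\operatorname{Res}_A(x,y)$. The ends may coincide.*

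*Proof.* The trees that omit an edge of the ear contribute $rT(A)$. The others restrict to two-component spanning forests of $A$ that separate $x$ from $y$. By Kirchhoff's formula, these contribute $\operatorname{Res}_A(x,y)\,T(A)$. ∎

## 4. Cutting along a Schnyder wood

In Sections 4 and 5, $G$ is a 3-connected plane graph with $n$ vertices whose outer cycle is a triangle $a_1a_2a_3$. The cell bounded by this triangle is $\Delta$.

### 4.1. Monochromatic paths

We use the following properties of Schnyder woods.

**Proposition 4.1** (Felsner [12]; see [13, Chapter 2]). *Each edge of $G$ can be directed in one or both ways, and each directed edge given a color $1$, $2$ or $3$, so that the following hold. Here $\{i,j,k\}=\{1,2,3\}$.*

- **(S1)** *The edges of color $i$ form a spanning tree directed towards $a_i$. Its path from $v$ to $a_i$ is denoted by $P_i(v)$. The path $P_i(a_j)$ is the outer edge $a_ja_i$.*
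- **(S2)** *Any two of $P_1(v),P_2(v),P_3(v)$ meet only in $v$. For interior $v$, their union $Y(v)$ divides $\Delta$ into three cells. The cell $R_i(v)$ is bounded by $P_j(v)$, $P_k(v)$ and $a_ja_k$.*
- **(S3)** *If $u,v$ are interior and $u\in R_i(v)$, then $R_i(u)\subseteq R_i(v)$.*
- **(S4)** *An edge that enters an interior vertex $v$ in color $i$ lies in $R_i(v)$.*

A *monochromatic path* is a directed path of one color. By (S1), only outer edges are directed out of outer vertices.

**Lemma 4.2.** *Let $P$ be a monochromatic path and $v$ an interior vertex.*

1. *If another monochromatic path shares two vertices with $P$, then the two paths have the same edges between these vertices.*
2. *If $P$ avoids $v$, then it meets at most two of the paths $P_i(v)$.*
3. *The intersection of $P$ with the interior of $R_i(v)$ is connected or empty.*

*Proof.* (1) For equal colors this follows from (S1). For different colors $i,j$, (S2) shows that the paths traverse the common vertices $x,y$ in opposite orders. If $x$ or $y$ is outer, then both subpaths are the same outer edge. Otherwise $x\in R_k(y)$ and $y\in R_k(x)$, so $R_k(x)=R_k(y)$ by (S3). Both subpaths lie on the boundary cycle of this cell and avoid its edge $a_ia_j$. Hence they coincide.

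(2) By symmetry, suppose that $P$ has color $1$, meets $P_2(v)$ at $y$, and later meets $P_3(v)$ at $z$. Then $P_1(y)\subseteq R_3(v)$, by (S3) if $y$ is interior and by (S1) if $y=a_2$. So $z\in R_3(v)\cap P_3(v)=\{v\}$, a contradiction.

(3) Suppose that $P$ leaves the interior of $R_i(v)$ along an edge $e$ that ends at a boundary vertex $x$. If $x$ is outer, then $P$ does not return. Otherwise $x\in P_j(v)$ for some $j\ne i$. For the third color $k$ we have $R_k(x)\subseteq R_k(v)$, and this set misses the interior of $R_i(v)$. By (S4), the color of $e$ is not $k$. The rest of $P$ therefore lies on the boundary of $R_k(x)$ and does not return. ∎

### 4.2. A hierarchy of logarithmic depth

**Definition 4.3.** A *cut* of a cell $\rho$ is one of the following.

- A *chord* is a monochromatic path whose ends lie on $\partial\rho$ and which otherwise lies in the interior of $\rho$. It has one *leg*, the path itself.
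- A *tripod* has a center $v$ in the interior of $\rho$. Its three *legs* are the paths $P_i(v)$, each stopped at its first vertex on $\partial\rho$.

A cut divides $\rho$ into two or three cells, its *children*. The vertices of the cut that are not on $\partial\rho$ are its *inner* vertices.

**Proposition 4.4.** *Starting from $\Delta$, repeated cuts produce a rooted tree of cells whose leaves are the bounded faces and whose depth is at most $9\log_2(2n)$.*

*Proof.* Call a cell *good* if every monochromatic path meets its interior in a connected or empty set. The cell $\Delta$ is good.

Let $\rho$ be good and let $v$ be an interior vertex of $G$. If $v\in\operatorname{int}\rho$, then $Y(v)$ crosses $\rho$ in a tripod. Otherwise it crosses $\rho$ in at most three chords with disjoint interiors. In both cases, at most three successive cuts divide $\rho$ along $Y(v)$. The interior of each resulting cell is a component of some $\operatorname{int}\rho\cap\operatorname{int}R_i(v)$. A monochromatic path meets this set in an interval, by Lemma 4.2(3). So the resulting cells are good.

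Suppose that $\rho$ contains $m\ge2$ faces. We claim that dividing it along at most three of the sets $Y(v)$ leaves only cells with at most $m/2$ faces. Since $G$ has fewer than $2n$ faces, this proves the proposition.

If some interior vertex $v$ has at most $m/2$ faces of $\rho$ in each $R_i(v)$, then $Y(v)$ suffices. Otherwise, label every interior vertex $v$ by the unique $i$ for which $R_i(v)$ contains more than $m/2$ faces of $\rho$. Label $a_i$ by $i$. As in Sperner's lemma, some bounded face $f$ has an odd number of edges with end labels $1$ and $2$. It then has vertices $u_1,u_2,u_3$ with labels $1,2,3$. Divide $\rho$ along $Y(u_i)$ for those $u_i$ that are interior.

Assume that a resulting cell $\sigma$ has more than $m/2$ faces. Then $\sigma\subseteq R_i(u_i)$ whenever $u_i$ is interior. As $\sigma$ has at least two faces, some edge $e$ runs through its interior. This edge is directed out of an interior vertex $y$, so $e\subseteq Y(y)$.

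Choose $i$ with $f\subseteq R_i(y)$. Since $a_i\notin R_i(y)$, the vertex $u_i$ is interior. Now $u_i\in R_i(y)$ and $y\in\sigma\subseteq R_i(u_i)$, so $R_i(y)=R_i(u_i)$. Thus $e$ runs through the interior of $R_i(y)$, which contradicts $e\subseteq Y(y)$. ∎

We fix such a tree. The depth of a cell $\rho$ is $d(\rho)$, with $d(\Delta)=0$. A leg $L$ of the cut of $\rho$ has depth $d(L)=d(\rho)$. Every interior edge lies in exactly one leg, and every interior vertex is an inner vertex of exactly one cut.

### 4.3. Straightening the cuts

A *side* of a convex polygon means a maximal straight part of its boundary. It may consist of many edges.

**Lemma 4.5.** *There is a plane drawing $\bar p$ of $G$ in which all legs are straight and all cells of the tree are convex polygons. Each side of such a cell is an outer edge or a subpath of one leg. Each leg is a full side of the two children that it separates.*

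*Proof.* Draw $\Delta$ as a triangle and descend the tree. Suppose that $\rho$ is drawn. Its sides are monochromatic paths.

By Lemma 4.2(1), the ends of a chord do not lie on a common side. We draw the chord as the segment between them. By Lemma 4.2(2), the three ends of a tripod do not lie on a common side, so they are not collinear. We put its center at their centroid and draw the legs as segments. The vertices of each leg are spaced equally.

The children are convex. Their angles at the ends of the new legs are less than $\pi$, which gives the assertions about sides. ∎

From now on, the sides of a cell are those in the drawing $\bar p$.

## 5. Spring constants from the hierarchy

### 5.1. The resistances

We let the resistance of a leg grow geometrically with its depth. Along the leg, we distribute it so that every side of every cell receives a definite share.

For an edge $e$ of a leg $L$, put
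$$\mu_e=\sum_{\sigma:\ e\subseteq\partial\sigma}\frac{4^{-(d(\sigma)-d(L))}}{|s(\sigma,e)|},\qquad r_e=6^{d(L)}\,\frac{\mu_e}{\sum_{e'\in L}\mu_{e'}} .$$
Here $\sigma$ runs over cells of the tree, and $|s(\sigma,e)|$ is the number of edges in the side of $\sigma$ that contains $e$.

A cell with a side in $L$ is a proper descendant of the cell cut by $L$. By convexity it has only one such side. At most $3^t$ of these cells have depth $d(L)+t$, so $\sum_{e\in L}\mu_e\le\sum_{t\ge1}(3/4)^t=3$. For every side $s\subseteq L$ of a cell $\sigma$ and every edge $e\in L$, it follows that
$$r(L)=6^{d(L)},\qquad r(s)\ge\tfrac13\,4^{-(d(\sigma)-d(L))}\,r(L),\qquad r_e\ge\frac{r(L)}{12n}.\tag{2}$$

### 5.2. Forests that separate three vertices of a face

Fix a bounded face $f$, with ancestors
$$\Delta=\rho_0\supset\rho_1\supset\dots\supset\rho_k=f .$$
The children of $\rho_j$ other than $\rho_{j+1}$ are called *lateral cells*.

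Let $H_j$ consist of the outer vertices and the cuts of $\rho_0,\dots,\rho_j$, and put $H=H_{k-1}$. When these graphs or $G$ are regarded as networks, outer edges are discarded and the three outer vertices are identified. By (2),
$$r(H_j)\le3(1+6+\dots+6^j)\le4\cdot6^j.\tag{3}$$
The network $G/H$ arises by deleting the edges of $H$ and identifying all its vertices.

Put $b_j=1$ if the cut of $\rho_j$ is a chord and $b_j=2$ if it is a tripod, and set
$$W=\prod_{j<k}6^{\,jb_j}.$$

**Lemma 5.1.** *We have $T(G)\le(16e^8)^k\,W\,T(G/H)$.*

*Proof.* A chord is one ear. A tripod is two ears: the union of two legs, followed by the third leg.

Build $H$ from its ears in order of depth. By Lemma 3.5 and (3), an ear of depth $j$ contributes a factor of at most $r(H_j)\le4\cdot6^j$. There are at most $2k$ ears, so $T(H)\le16^kW$.

Now add the remaining ears in order of depth, and let $A$ be the current network. Suppose that the next ear has depth $j$ and ends $x,y$, and lies in a lateral child $\sigma$ of $\rho_i$. We claim that
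$$\operatorname{Res}_A(x,y)\le\operatorname{Res}_{A/H}(x,y)+4\cdot6^i.\tag{4}$$

The unit current from $x$ to $y$ in $A/H$ is supported inside $\sigma$, because the rest of $A/H$ is attached only at the identified vertex. The current is acyclic, so at most one unit passes through that vertex. To turn it into a unit flow in $A$, we must therefore transport a total amount of at most $1$ between vertices of $\partial\sigma$. This also holds if $x$ and $y$ both lie in $H$, when the current is zero. The vertices of $\partial\sigma$ belong to $H_i$. Routing the amount along a spanning tree of $H_i$ costs energy at most $r(H_i)$, which proves (4).

The ear has resistance at least $6^j$. By Lemma 3.5 and (4), it multiplies $T(A)/T(A/H)$ by at most $1+4\cdot6^{i-j}$. For given $i$ and $j>i$ there are at most $2\cdot3^{j-i}$ such ears. Hence
$$\frac{T(G)}{T(G/H)}\le T(H)\exp\Big(k\sum_{t\ge1}8\cdot2^{-t}\Big)=e^{8k}\,T(H).$$
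∎

A forest of $H$ is *layered* if it omits exactly one edge of each chord, and exactly one edge from each of two legs of each tripod, the third leg being kept. Every such choice of omitted edges gives a forest. In it, each inner vertex of a cut is joined within the cut to one of the ends of the cut.

**Lemma 5.2.** *If three vertices $u,v,w$ of $f$ are not collinear in $\bar p$, then they have distinct roots in some layered forest of $H$.*

*Proof.* Keep the outer vertices distinct. Draw arcs from each inner vertex of a cut in $H$ to its neighbors in that cut. In $\bar p$, every such vertex is a convex combination of its out-neighbors with positive coefficients. The random walk with these transition probabilities reaches an outer vertex almost surely.

Suppose that a vertex set $X$ meets every directed path from $\{u,v,w\}$ to the outer vertices. Stopping the walk at $X$ shows that $\bar p_u,\bar p_v,\bar p_w$ lie in the convex hull of $\bar p(X)$. Thus $|X|\ge3$. By Menger's theorem there are three disjoint directed paths from $u,v,w$ to the outer vertices.

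For each remaining vertex, choose the first arc of a shortest directed path to their union. We obtain a forest in which every inner vertex of a cut has its parent edge in that cut. Counting edges, the forest omits one edge of each chord and two of each tripod. These two lie in different legs, since otherwise the vertices between them would not reach a root. ∎

**Lemma 5.3.** *Under the same hypothesis, $u,v,w$ have distinct roots in the random forest of $G$ with probability at least $(12n)^{-3}\,2^{-29k}$.*

*Proof.* Take the forest $F$ from Lemma 5.2 and label each vertex of $H$ by its root. Call an edge *mixed* if its ends have different labels.

*Each cycle $\partial\rho_j$ has at most three mixed edges.* This is clear for $j=0$. The cycle $\partial\rho_{j+1}$ arises from $\partial\rho_j$ by replacing an arc $\alpha$ by a path $\beta$ in the cut with the same ends. If the cut is a chord, then $\beta$ has one mixed edge when its ends have different labels, and none otherwise. If the cut is a tripod, then the labels along $\beta$ are, up to repetition, those of its first end, of the center and of its last end. The center has the label of one of the three ends of the tripod, and these all lie on $\alpha$. In both cases $\beta$ has no more mixed edges than $\alpha$.

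*Moving the omitted edges.* Let $e$ be an edge omitted by $F$, in a leg $L$ of depth $j$. We choose a subpath $s_e\subseteq L$ that contains $e$.

If $e$ is not mixed, put $s_e=L$. All vertices of $L$ then have the same label.

If $e$ is mixed, let $t_e\ge0$ be the number of cells $\rho_l$ with $e$ on their boundary. These cells are $\rho_{j+1},\dots,\rho_{j+t_e}$. There are two cases.

- If $j+t_e=k$, put $s_e=\{e\}$. Then $e$ lies on $\partial f$, so there are at most three such edges. By (2), $r(s_e)\ge6^j/(12n)$.
- If $j+t_e<k$, then $e$ lies on a side of a lateral child $\sigma$ of $\rho_{j+t_e}$. Let $s_e$ be this side. By (2), $r(s_e)\ge6^j\,4^{-t_e}/12$.

In the last case, $s_e$ has $\sigma$ on one side and a lateral child of $\rho_j$ on the other. Lateral cells contain no edge of $H$ in their interiors. So the vertices of $s_e$ other than its ends have degree two in $H$ and do not lie on $f$.

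Now replace every omitted edge $e$, independently, by an arbitrary edge of $s_e$. The result is a layered forest. By induction on the depth, only the degree-two vertices just described can change their labels. In particular, $u,v,w$ still have distinct roots.

There are at most $2k$ omitted edges. By the first step, the sum of $t_e$ over the mixed ones is at most $3k$. The forests $F'$ obtained in this way therefore satisfy
$$\sum_{F'}\ \prod_{e\in E(H)\setminus F'}r_e=\prod_{e\in E(H)\setminus F}r(s_e)\ \ge\ (12n)^{-3}\,12^{-2k}\,4^{-3k}\,W .$$

The union of such an $F'$ with any spanning tree of $G/H$ is a forest of $G$ in which $u,v,w$ have distinct roots. By Lemma 5.1, the probability in question is at least
$$(12n)^{-3}\,(144\cdot64\cdot16e^8)^{-k}\ge(12n)^{-3}\,2^{-29k}.$$
∎

### 5.3. Strict convexity

Lemma 5.3 says nothing about triples that are collinear in $\bar p$. For these we use the equilibrium condition.

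**Theorem 5.4.** *Place the outer cycle of $G$ counterclockwise as an equilateral triangle of side $1$. There are weights $\omega_e\in[1,n^C]$ whose spring embedding $p$ satisfies*
$$[u,v,w]_p\ge n^{-C}$$
*for every positive triple of every bounded face.*

*Proof.* Let $D\le9\log_2(2n)$ be the depth of the tree, and put $\omega_e=6^D/r_e$. The common factor $6^D$ does not affect the random forest. By (2), the weights lie in $[1,\Omega]$ with $\Omega=12n\,6^D\le n^C$. By Proposition 3.2, all faces are strictly convex.

Let $uv$ be an edge of a bounded face $f$. Some vertex $w$ of $f$ is not collinear with $u,v$ in $\bar p$. Lemmas 3.4 and 5.3 give
$$\big|[u,v,w]_p\big|\ \ge\ \delta:=\tfrac{\sqrt3}{2}\,(12n)^{-3}\,2^{-29D}\ \ge\ n^{-C}.$$
All distances are at most $1$. So the edge $uv$ has length at least $\delta$, and $\angle uvw\ge\delta$. By convexity, the angle of $f$ at $v$ is at least $\delta$ too.

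Next we bound the face angles from above. At an outer vertex they are at most $\pi/3$. Suppose that a face has angle $\pi-\varepsilon$ at an interior vertex $v$, with $\varepsilon\le\delta$. Let $\nu$ be the unit vector bisecting the complementary angle $\pi+\varepsilon$.

The two edges of the face at $v$ satisfy $\langle p_x-p_v,\nu\rangle\ge-\varepsilon/2$. There is at least one further edge at $v$. Every further edge makes an angle of at most $\pi/2-\delta/2$ with $\nu$, so it satisfies $\langle p_x-p_v,\nu\rangle\ge\delta^2/4$. Equation (1) now gives $\delta^2/4\le\Omega\varepsilon$.

Hence all face angles lie between $\delta^2/(4\Omega)$ and $\pi-\delta^2/(4\Omega)$. Three consecutive vertices of a face therefore have determinant at least $\delta^4/(8\Omega)$. Remark 2.2 extends this to all positive triples. ∎

The estimate persists under other boundary conditions.

**Lemma 5.5.** *Let $G,\omega,p$ be as in Theorem 5.4, and let $M$ be the subgraph on and inside a cycle $\Gamma$. Let $p'$ be a spring embedding of $M$ with the same weights. Suppose that every positive triple of $\Gamma$ satisfies $[a,b,c]_{p'}\ge0$, and that $[a,b,c]_{p'}\ge\eta>0$ whenever $[a,b,c]_p>0$. Then*
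$$[u,v,w]_{p'}\ge\eta\,n^{-C}$$
*for every positive triple of every bounded face of $M$.*

*Proof.* Since $[a,b,c]_p\le1$, the hypotheses give $[a,b,c]_{p'}\ge\eta\,[a,b,c]_p$ for all positive triples of $\Gamma$. Apply Lemma 3.4 in $M$ to both $p$ and $p'$. The coefficients $\pi_{abc}$ are the same and are non-negative. Hence $[u,v,w]_{p'}\ge\eta\,[u,v,w]_p$. ∎

**Corollary 5.6.** *Every 3-connected plane graph with $n$ vertices has weights in $[1,n^C]$ with the following property. If the outer cycle is placed so that all its positive triples have determinant at least $\eta>0$, then all positive triples of bounded faces have determinant at least $\eta\,n^{-C}$ in the spring embedding.*

*Proof.* Surround the graph by a triangle, and join its corners to three distinct outer vertices. The result is 3-connected. Apply Theorem 5.4 to it, and then Lemma 5.5. ∎

## 6. Reciprocal polyhedra

Now let $G$ be any 3-connected planar graph with $n$ vertices, and let $\phi=(v_1,\dots,v_k)$ be one of its faces. Let $Q$ be a convex polygon of diameter at most $1$, with corners $q_1,\dots,q_k$ in counterclockwise order, such that
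$$[q_a,q_b,q_c]\ge\eta>0\qquad(a<b<c).$$
Note that $\eta\le1$. We call a quantity *polynomially bounded* if it is at most $(n/\eta)^C$.

### 6.1. Drawing the dual graph in the polar polygon

Put the origin at the centroid of $q_1,q_2,q_3$. Then $Q$ lies in the unit disk and contains the concentric disk of radius $\eta/3$. The polar polygon
$$Q^\circ=\{x:\ \langle q_i,x\rangle\le1\text{ for all }i\}$$
has diameter at most $\Lambda=6/\eta$. Let $S_i$ be its side on the line $\langle q_i,x\rangle=1$.

A corner $b$ of $Q^\circ$ corresponds to the line through an edge of $Q$. The number $1-\langle q_i,b\rangle$ is the distance of $q_i$ from this line, divided by the distance of the origin from it. Therefore
$$1-\langle q_i,b\rangle\ge\eta\qquad\text{for every corner }b\notin S_i.\tag{5}$$
In particular, $b$ has distance at least $\eta$ from the line of $S_i$. So all sides of $Q^\circ$ have length at least $\eta$. By Remark 2.2, any three of its corners have absolute determinant at least $\eta^2$.

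Let $G^*$ be the dual graph, and put $M=G^*-\phi^*$. This graph is 2-connected and has fewer than $2n$ vertices. We take the face that contained $\phi^*$ as its outer face. Its outer cycle $\Gamma$ consists of paths $\Gamma_1,\dots,\Gamma_k$, where $\Gamma_i$ lies on the face $v_i^*$. We may assume that they follow each other counterclockwise. Place the vertices of $\Gamma_i$ at equal distances along the whole side $S_i$.

**Proposition 6.1.** *For suitable weights in $[1,n^C]$, the spring embedding $p$ of $M$ is a plane drawing that subdivides $Q^\circ$ into strictly convex faces. Every positive triple of a bounded face has determinant at least $\gamma:=\eta^2n^{-C}$.*

*Proof.* Every positive triple of $\Gamma$ has non-negative determinant. We claim that the determinant is at least $\eta^2/(2n)^3$ unless the triple lies in a single $\Gamma_i$.

Each vertex of $\Gamma$ is a convex combination of at most two consecutive corners of $Q^\circ$, with coefficients at least $1/(2n)$. If two vertices of the triple lie on a common side, then their distance is at least $\eta/(2n)$, and so is the distance of the third from the line of that side. If no two lie on a common side, expand the determinant in terms of corners. All terms are non-negative and one is positive, so the claim follows.

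Now truncate $G^*$ at $\phi^*$: replace this vertex by an outer $k$-cycle, joined to the former neighbors by a matching. Truncation preserves 3-connectedness. Add a surrounding triangle as in Corollary 5.6, and apply Theorem 5.4 to the resulting graph, which has $O(n)$ vertices.

In its spring embedding, each $\Gamma_i$ lies on a strictly convex bounded face *outside* $\Gamma$. A positive triple of $\Gamma$ within $\Gamma_i$ runs clockwise on that face, so its determinant there is negative. Lemma 5.5 thus applies and gives the bound for $p$.

In particular, $p$ maps every bounded face to a positively oriented, strictly convex polygon. Extend it to the disk bounded by $\Gamma$, homeomorphically on each face. The extension maps $\Gamma$ homeomorphically onto $\partial Q^\circ$. By counting degrees, a generic point has one preimage if it lies in $Q^\circ$, and none otherwise. The extension is open at interior points, so it is a homeomorphism onto $Q^\circ$. ∎

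### 6.2. Realizations with a prescribed face

**Theorem 6.2.** *There is a convex polyhedron $\mathcal P$ in the unit ball of $\mathbb R^3$, with graph $G$, such that*

1. *the vertex $v_i$ lies at $(q_i,0)$ for all $i$, so that the face $\phi$ is the polygon $Q$;*
2. *every vertex has distance at least $(\eta/n)^C$ from the plane of every face not containing it.*

*Proof.* Take $\omega$ and $p$ from Proposition 6.1.

*Lifting.* Following Maxwell [18], we seek affine functions $h_f$, one for each bounded face of $M$, such that
$$h_l(x)-h_r(x)=\omega_{ij}\,[p_i,p_j,x].\tag{6}$$
Here $l$ and $r$ are the faces to the left and right of the interior edge from $i$ to $j$. By (1), the right-hand sides sum to zero around every interior vertex. So the functions exist.

They define a continuous function $h$ on $Q^\circ$ with a strictly convex crease along every interior edge. Hence $h$ is convex, $h=\max_fh_f$, and its domains of linearity are the faces.

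Normalize one of the $h_f$ to be zero. By (6), all $|\nabla h_f|$ and $|h_f(0)|$ are at most some polynomially bounded $B\ge1$. Subtract $3B$ from every $h_f$, so that
$$-4B\le h_f(0)\le-2B .$$

*Polarity.* The epigraph
$$U=\{(x,z):\ x\in Q^\circ,\ z\ge h(x)\}$$
contains the origin in its interior. Its vertices are the points $N_j=(p_j,h(p_j))$ for the vertices $j$ of $M$. It has a lower facet over each bounded face, a vertical facet over each $S_i$, and a vertical ray over each corner of $Q^\circ$. With the vertical point at infinity in the role of $\phi^*$, its face lattice is that of $G^*$.

Its polar
$$\mathcal P=\{y\in\mathbb R^3:\ y_3\le0,\ \langle y,N_j\rangle\le1\text{ for all }j\}$$
is therefore a convex polyhedron with graph $G$. Its vertices are the points $(q_i,0)$ and
$$y_f=\frac{(\nabla h_f,\,-1)}{|h_f(0)|}.$$
They lie in the unit ball, and assertion 1 holds.

*Distances.* Each $y_f$ has distance at least $1/(4B)$ from the plane of $\phi$. For the other faces we have
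$$1-\langle y_f,N_j\rangle=\frac{h(p_j)-h_f(p_j)}{|h_f(0)|},\qquad 1-\langle(q_i,0),N_j\rangle=1-\langle q_i,p_j\rangle .\tag{7}$$
The distances to be estimated are these numbers divided by $|N_j|$, which is polynomially bounded. It remains to bound (7) from below when $j\notin f$ and $j\notin\Gamma_i$, respectively.

In the drawing, $p_j$ has distance at least $\gamma/\Lambda$ from every edge not incident to $j$. Indeed, a segment from $p_j$ to such an edge starts in a face at $j$ and must reach an edge of that face not incident to $j$. Proposition 6.1 bounds the distance to the latter edge.

Let $j\notin f$. Then $p_j$ has distance at least $\gamma/\Lambda$ from the polygon $f$. Every angle $\theta$ of $f$ satisfies $\sin(\theta/2)\ge\frac12\sin\theta\ge\gamma/(2\Lambda^2)$. Considering the point of $f$ nearest to $p_j$, we find an edge of $f$ such that $p_j$ lies beyond its line by at least $\gamma^2/(2\Lambda^3)$. This edge is interior, because $p_j\in Q^\circ$. Its length is at least $\gamma/\Lambda$ and its weight is at least $1$. If $g$ is the face on its other side, then (6) gives
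$$h(p_j)-h_f(p_j)\ \ge\ h_g(p_j)-h_f(p_j)\ \ge\ \frac{\gamma^3}{2\Lambda^4}.$$

Let $j\notin\Gamma_i$. Write $p_j$ as a convex combination of the corners of $Q^\circ$, and let $\lambda$ be the total coefficient of the corners not on $S_i$. Then $\gamma/\Lambda\le\operatorname{dist}(p_j,S_i)\le\lambda\Lambda$. By (5),
$$1-\langle q_i,p_j\rangle\ \ge\ \lambda\eta\ \ge\ \frac{\eta\gamma}{\Lambda^2}.$$

Both lower bounds have polynomially bounded reciprocals. This proves assertion 2. ∎

**Corollary 6.3.** *Every convex polyhedron with $n$ vertices is combinatorially equivalent to one of resolution at least $n^{-C}$. It also has a realization in a cube of side $n^C$ in which any two disjoint faces, of any dimensions, are at distance at least $1$.*

*Proof.* Take for $Q$ the regular $k$-gon of circumradius $1/2$. We may then use $\eta=n^{-3}$, and Theorem 6.2 gives the first assertion.

Let $\varepsilon$ be the lower bound in assertion 2 of that theorem, and let $A$ be a vertex, edge or facet. Average the distance functions from the planes of the at most $n$ facets that contain $A$. On $\mathcal P$, this average is affine and 1-Lipschitz. It vanishes on $A$ and is at least $\varepsilon/n$ at every vertex outside $A$. So every face disjoint from $A$ has distance at least $\varepsilon/n$ from it. Scale by $n/\varepsilon$. ∎

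**Remark 6.4.** A polynomial loss is unavoidable. A convex polygon of diameter $1$ with $n-1$ corners has an edge of length $O(1/n)$ next to an exterior angle $O(1/n)$. Hence every pyramid with $n$ vertices has resolution $O(n^{-2})$.

**Remark 6.5.** By Corollary 6.3, no superpolynomial lower bound for integer realizations can be derived from resolution alone. What remains of the integer problem is to keep the faces with more than three vertices exactly planar when the coordinates are rounded.
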